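# A short proof of the classification of full extensions of classifiable C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Restorff and Ruiz proved that full extensions of stable classifiable C\*-algebras are determined by their ordered six-term exact sequences. The known proofs of the central step use either auxiliary Kirchberg algebras and an embedding theorem, or ideal-related KK-theory and its universal coefficient theorem. We replace this machinery by a short diagram chase in the K-theory of one pullback algebra.

## 1. Introduction

All C\*-algebras, other than multiplier and corona algebras, are nonzero, separable and nuclear. We write $\mathcal N$ for the bootstrap class, $\mathcal K$ for the compact operators, and $Q(B)=M(B)/B$. Kasparov products are written in the order of composition. An *order isomorphism* $K_*(D)\to K_*(D')$ is a graded isomorphism carrying $K_0(D)_+$ onto $K_0(D')_+$.

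An extension with Busby map $\tau\colon A\to Q(B)$ is *full* if $\tau(a)$ generates $Q(B)$ as a closed ideal for every $a\ne0$. A stable algebra $B$ has the *corona factorization property* if every norm-full projection in $M(B)$ is Murray–von Neumann equivalent to $1$.

Call a class $\mathcal C$ of unital simple algebras in $\mathcal N$ *classifiable* if:

- **(I)** each member is purely infinite or stably finite;
- **(II)** $\mathcal C$ is closed under tensoring with matrix algebras;
- **(III)** $\mathcal C$ is closed under passing to unital hereditary subalgebras;
- **(IV)** for $D,D'\in\mathcal C$, every element of $KK(D,D')$ that induces an order isomorphism taking $[1_D]$ to $[1_{D'}]$ is the class of a \*-isomorphism.

**Theorem 1** (Eilers–Restorff–Ruiz [4, Theorem 3.9]). *Let $\mathcal C_Q$ and $\mathcal C_I$ be classifiable classes. For $j=1,2$, let $A_j\in\mathcal C_Q$ and $B_j\in\mathcal C_I$, suppose that $B_j\otimes\mathcal K$ has the corona factorization property, and let*
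$$\mathfrak e_j:\quad 0\to B_j\otimes\mathcal K\to E_j\to A_j\otimes\mathcal K\to0$$
*be essential and full. The following are equivalent.*

1. *$E_1\cong E_2$.*
2. *The extensions $\mathfrak e_1$ and $\mathfrak e_2$ are isomorphic.*
3. *There is an isomorphism $(\beta,\eta,\alpha)$ of their six-term exact sequences in which the maps $\beta$, for the ideals, and $\alpha$, for the quotients, are order isomorphisms.*

### Previous proofs

The absorption theorem recalled in §2 says that such an extension is determined by its class in $KK^1$. The difficulty is that the six-term sequence does not determine this class. For example, suppose that all four K-groups of the ideal and quotient are $\mathbb Z/2$. Then four different classes have bijective boundary maps, and they all have the same six-term sequence.

The central step is therefore to produce KK-equivalences $a,b$, with prescribed action on K-theory, such that the Busby maps satisfy
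$$b\,[\tau_1]=[\tau_2]\,a. \tag{$*$}$$
I know of two routes to $(*)$.

**Kirchberg models.** Rørdam [11] treated extensions of purely infinite simple algebras. He attaches to the boundary map $\delta$ an invariant $s_\delta$, defined on a subgroup of $KK^1$, and proves that it is additive. The general case is [4, §2]. There, range-of-invariant theorems supply three Kirchberg algebras, modelling the quotient, $\ker\delta$ and $\operatorname{coker}\delta$. An existence theorem for embeddings with prescribed K-theory is applied twice, and Rørdam's arguments are then rerun.

**Ideal-related KK-theory.** The later proof in [5] lifts the isomorphism of six-term sequences to an ideal-related KK-equivalence, using the universal coefficient theorem of Bonkat [2] and Meyer–Nest [10]. It then derives $(*)$ from the universal property of that theory [5, Theorem 3.3]. This is short on the page, but it requires a second bivariant theory, and the difficulty is contained in that theory's universal coefficient theorem. Meyer [9] gives a related treatment by obstruction classes in triangulated categories.

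### What is new

The contribution is a direct proof of $(*)$, in Proposition 2. We write $\tau_1$ as $\tau_2\oplus\sigma$ and study only the difference $\sigma$. The given isomorphism $\eta$ itself provides an explicit splitting of the relevant subquotient of the K-theory sequence of $\sigma$.

This removes the invariant $s_\delta$, the model algebras, the range and embedding theorems, and ideal-related KK-theory. We prove Theorem 1 in full, without using (I). In §5 we deduce the second main theorem of [4] from the same argument. No result of [4], [5] or [11] is used.

The overall plan, including the correction of the two ends by KK-elements that act identically on K-theory, is Rørdam's. The pullback is the classical one behind the Baer sum; compare Gabe–Ruiz [8, §3] on the K-theory of unital extensions. Like the earlier proofs, we take as known the ordinary universal coefficient theorem, the absorption theorem and Brown's stable isomorphism theorem.

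## 2. Standard tools

**Extensions** [1, §§15, 17–19]. Let $B$ be stable. We identify an extension of $A$ by $B$ with its Busby map $\tau\colon A\to Q(B)$. Its middle algebra is
$$E_\tau=\{(m,a)\in M(B)\oplus A: m+B=\tau(a)\},$$
and we write its six-term sequence as
$$\cdots\to K_i(B)\xrightarrow{\iota_\tau}K_i(E_\tau)\xrightarrow{\pi_\tau}K_i(A)\xrightarrow{\delta_\tau}K_{i+1}(B)\to\cdots\qquad(i\in\mathbb Z/2).$$
A *congruence* of two such sequences is an isomorphism that is the identity on $K_*(A)$ and $K_*(B)$.

Conjugation by an isometry in $M(B)$ has class $1\in KK(B,B)$. In particular, extensions that are *unitarily equivalent*, meaning conjugate by a unitary in $M(B)$, have congruent sequences.

Fix isometries $s,t\in M(B)$ with $ss^*+tt^*=1$, and put $\tau\oplus\sigma=s\tau s^*+t\sigma t^*$. The map $\tau\mapsto[\tau]\in KK^1(A,B)$ is additive, surjective, and natural for isomorphisms of $A$ and $B$. The class $[\tau]$ induces $\delta_\tau$ on K-theory.

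**Universal coefficient theorem (UCT)** ([12]; [1, §23.1]). Let $A,B\in\mathcal N$ and $d\in\mathbb Z/2$. Every homomorphism $K_*(A)\to K_*(B)$ of degree $d$ is induced by an element of $KK^d(A,B)$. Call an element a *ghost* if it induces zero. There is an isomorphism
$$\kappa=(\kappa_0,\kappa_1)\colon\{\text{ghosts in }KK^d(A,B)\}\longrightarrow\bigoplus_i\operatorname{Ext}(K_iA,K_{i+d+1}B),$$
where $\operatorname{Ext}=\operatorname{Ext}^1_{\mathbb Z}$. For an extension $\sigma$ with $\delta_\sigma=0$, the element $\kappa_i[\sigma]$ is the class of
$$0\to K_i(B)\to K_i(E_\sigma)\to K_i(A)\to0.$$

The map $\kappa$ is natural: multiplying a ghost on the left or right by a KK-element pushes its class forward or pulls it back along the induced map on K-theory. Conventions for odd elements can introduce signs depending only on degrees. These can be absorbed into the elements $\mu_i,\nu_i$ below, so we omit them.

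**Absorption theorem** (Elliott–Kucerovsky [6] and Kucerovsky–Ng [13], in the corrected form of Gabe [7, Corollary 3.4]). *Let $A$ be non-unital, and let $B$ be stable with the corona factorization property. Two full extensions of $A$ by $B$ with the same class in $KK^1(A,B)$ are unitarily equivalent.*

## 3. The central step

**Proposition 2.** *Let $A,B\in\mathcal N$ with $B$ stable. Let $\tau,\sigma$ be extensions of $A$ by $B$, and put $\rho=\tau\oplus\sigma$. If the six-term sequences of $\rho$ and $\tau$ are congruent, then there are ghosts $u\in KK(A,A)$ and $v\in KK(B,B)$ with*
$$(1+v)[\rho]=[\tau](1+u).$$

*Proof.* **Step 1: the pullback.** The algebra
$$P=\{(m,n,a)\in M(B)\oplus M(B)\oplus A:\ m+B=\tau(a),\ n+B=\sigma(a)\}$$
is an extension of $A$ by $B\oplus B$. Write $\iota_P,\pi_P,\delta_P$ for the maps in its six-term sequence. Sending $(m,n,a)$ to
$$(m,a),\qquad(n,a),\qquad(sms^*+tnt^*,a)$$
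defines morphisms of extensions from $P$ to $E_\tau$, $E_\sigma$ and $E_\rho$, each the identity on $A$. Let $f_\tau,f_\sigma,f_\rho$ be the induced maps on $K_*(P)$.

On the K-theory of the ideals, the three morphisms send $(h,k)$ to $h$, $k$ and $h+k$. By naturality, $\delta_P=(\delta_\tau,\delta_\sigma)$ and $\delta_\rho=\delta_\tau+\delta_\sigma$. Congruent sequences have the same boundary map, so
$$\delta:=\delta_\tau=\delta_\rho,\qquad\delta_\sigma=0,\qquad\delta_P=(\delta,0).$$

Let $\eta\colon K_*(E_\rho)\to K_*(E_\tau)$ be the congruence, and set
$$\theta=\eta f_\rho-f_\tau\colon K_*(P)\to K_*(E_\tau).$$
Since $\pi_\tau\eta=\pi_\rho$ and $\eta\iota_\rho=\iota_\tau$, we have
$$\pi_\tau\theta=0,\qquad\theta\iota_P(h,k)=\iota_\tau(k).\tag{$\dagger$}$$

**Step 2: a splitting.** Fix $i\in\mathbb Z/2$, and put
$$N=\ker(\delta|_{K_iA}),\qquad I=\delta(K_{i+1}A),\qquad C=K_i(B)/I.$$
We claim that $\xi_i:=\kappa_i[\sigma]\in\operatorname{Ext}(K_iA,K_iB)$ maps to zero in $\operatorname{Ext}(N,C)$. That is, we claim that the sequence
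$$0\to C\to\pi_\sigma^{-1}(N)/\iota_\sigma(I)\to N\to0$$
splits.

Let $g\in N$. Since $\delta_P(g)=0$, it has a lift $z\in K_i(P)$. By $(\dagger)$ and exactness, $\theta(z)=\iota_\tau(k)$ for some $k$. Subtracting $\iota_P(0,k)$ from $z$, we obtain a lift of $g$ with $\theta(z)=0$.

By $(\dagger)$ again, two such lifts differ by an element $\iota_P(h,k)$ with $\iota_\tau(k)=0$, that is, with $k\in I$. Their images under $f_\sigma$ therefore differ by $\iota_\sigma(k)\in\iota_\sigma(I)$. Thus
$$g\longmapsto f_\sigma(z)+\iota_\sigma(I)$$
is well defined. It is additive because $\ker\theta$ is a subgroup, and it is a section because $\pi_\sigma f_\sigma(z)=g$. This proves the claim.

**Step 3: right exactness.** For abelian groups, $\operatorname{Ext}$ is right exact in each variable. The exact sequences $K_{i+1}A\to K_iB\to C\to0$ and $0\to N\to K_iA\to K_{i+1}B$ therefore give exact sequences
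$$\operatorname{Ext}(N,K_{i+1}A)\xrightarrow{\delta_*}\operatorname{Ext}(N,K_iB)\to\operatorname{Ext}(N,C),$$
$$\operatorname{Ext}(K_{i+1}B,K_iB)\xrightarrow{\delta^*}\operatorname{Ext}(K_iA,K_iB)\to\operatorname{Ext}(N,K_iB).$$

By Step 2 and the first sequence, $\xi_i|_N$ is in the image of $\delta_*$. Restriction to a subgroup is surjective on $\operatorname{Ext}$, so there is $\mu_i\in\operatorname{Ext}(K_iA,K_{i+1}A)$ with $(\xi_i-\delta_*\mu_i)|_N=0$. By the second sequence,
$$\xi_i=\delta_*\mu_i-\delta^*\nu_i\quad\text{for some }\nu_i\in\operatorname{Ext}(K_{i+1}B,K_iB).$$

Do this for $i=0,1$, and let $u,v$ be the ghosts with $\kappa_i(u)=\mu_i$ and $\kappa_{i+1}(v)=\nu_i$. Both $[\tau]$ and $[\rho]$ induce $\delta$, so naturality and injectivity of $\kappa$ give
$$[\rho]-[\tau]=[\sigma]=[\tau]u-v[\rho].$$
Rearranging proves the proposition. ∎

## 4. Proof of Theorem 1

Call a pair of algebras $D_1,D_2$ *liftable* if, for all $j,k\in\{1,2\}$, every element of $KK(D_j,D_k)$ inducing an order isomorphism is the class of a \*-isomorphism.

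**Proposition 3.** *Let $A_1,A_2$ and $B_1,B_2$ be liftable pairs of stable algebras in $\mathcal N$, where the $B_j$ have the corona factorization property. Let $\tau_j$ be a full extension of $A_j$ by $B_j$. If their six-term sequences satisfy condition (3) of Theorem 1, then the extensions are isomorphic.*

*Proof.* By the UCT and liftability, $\alpha$ and $\beta$ are induced by \*-isomorphisms. Use these to identify $A_1=A_2=A$ and $B_1=B_2=B$. The six-term sequences of $\tau_1$ and $\tau_2$ are now congruent. The absorption theorem applies because $A$ is stable, hence non-unital.

Choose $\sigma$ with $[\sigma]=[\tau_1]-[\tau_2]$. The extension $\rho=\tau_2\oplus\sigma$ is full, since $s^*\rho(a)s=\tau_2(a)$. By absorption, $\rho$ is unitarily equivalent to $\tau_1$, so its six-term sequence is congruent to that of $\tau_2$. Proposition 2 gives ghosts $u,v$ with
$$(1+v)[\tau_1]=[\tau_2](1+u).$$

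The elements $1+u$ and $1+v$ induce the identity on K-theory. They are therefore the classes of automorphisms $\varphi$ of $A$ and $\psi$ of $B$. Extend $\psi$ to $M(B)$ and $Q(B)$. The full extensions $\psi\circ\tau_1$ and $\tau_2\circ\varphi$ have the same class, so absorption gives a unitary $w\in M(B)$ conjugating the first to the second. Then
$$E_{\tau_1}\to E_{\tau_2},\qquad(m,a)\mapsto(w\psi(m)w^*,\varphi(a))$$
is an isomorphism of extensions. ∎

It remains to pass from the unital hypothesis (IV) to stable algebras.

**Lemma 4.** *If $D,D'$ belong to a classifiable class $\mathcal C$, then every $x\in KK(D\otimes\mathcal K,D'\otimes\mathcal K)$ inducing an order isomorphism is the class of a \*-isomorphism.*

*Proof.* In KK-theory and ordered K-theory, identify each algebra with its stabilization through the corner embedding. Put $S=D'\otimes\mathcal K$, and regard $x$ as an element of $KK(D,S)$.

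The positive class $x_*[1_D]$ is represented by a *nonzero* projection $p$ in some $M_n(D')\subset S$. This is automatic unless $[1_D]=0$. In that case every element of $K_0(D)$ is positive, so the same holds for $K_0(D')$, and we take $p=1_{D'}\oplus q$ with $[q]=-[1_{D'}]$.

By (II) and (III), $pSp\in\mathcal C$. Since $S$ is simple, $p$ is full. Brown's theorem [3, Lemma 2.5] states that, for a full projection $p$ in a $\sigma$-unital algebra $S$, there is an isometry $w\in M(S\otimes\mathcal K)$ with $ww^*=p\otimes1$. Thus
$$\gamma=w^*(\,\cdot\,)w\colon pSp\otimes\mathcal K\to S\otimes\mathcal K$$
is an isomorphism with the same KK-class as the inclusion.

The element $[\gamma]^{-1}x\in KK(D,pSp)$ induces an order isomorphism taking $[1_D]$ to $[p]$. By (IV), it is the class of an isomorphism $\varphi$. Hence $\gamma\circ(\varphi\otimes\mathrm{id})$ is an isomorphism $D\otimes\mathcal K\to S\otimes\mathcal K$ with class $x$. Finally, an isomorphism $\mathcal K\otimes\mathcal K\cong\mathcal K$ gives an isomorphism $S\otimes\mathcal K\cong S$ with class $1$. ∎

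*Proof of Theorem 1.* Clearly (2) implies (1) and (3). A simple essential ideal is the smallest nonzero ideal, so every isomorphism $E_1\to E_2$ carries $B_1\otimes\mathcal K$ onto $B_2\otimes\mathcal K$. Thus (1) implies (2). Lemma 4 and Proposition 3 show that (3) implies (2). ∎

## 5. AF ideals

The second main theorem of [4] allows non-simple ideals. It also follows from Proposition 3.

**Theorem 5** (Eilers–Restorff–Ruiz). *Let $A_1,A_2$ belong to a classifiable class containing no AF algebra, and let $B_1,B_2$ be unital AF algebras. Let*
$$\mathfrak e_j:\quad0\to B_j\otimes\mathcal K\to E_j\to A_j\to0$$
*be unital essential extensions. The following are equivalent.*

1. *$E_1\otimes\mathcal K\cong E_2\otimes\mathcal K$.*
2. *The extensions $\mathfrak e_1\otimes\mathcal K$ and $\mathfrak e_2\otimes\mathcal K$ are isomorphic.*
3. *The six-term sequences of $\mathfrak e_1$ and $\mathfrak e_2$ satisfy condition (3) of Theorem 1.*

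*Proof.* Stabilization does not change the ordered six-term sequence, so (2) implies (1) and (3).

Given an isomorphism as in (1), the image of $B_1\otimes\mathcal K\otimes\mathcal K$ in $A_2\otimes\mathcal K$ is an AF ideal of a simple non-AF algebra, hence zero. The same argument applies to the inverse isomorphism, and (2) follows.

For (3)⇒(2), we check the hypotheses of Proposition 3 for the extensions $\mathfrak e_j\otimes\mathcal K$.

*Liftability.* For the quotients this is Lemma 4. For AF algebras $K_1=0$, so the UCT gives $KK=\operatorname{Hom}(K_0,K_0)$. By Elliott's theorem [1, §7.3], every order isomorphism between the $K_0$-groups of stable AF algebras is induced by a \*-isomorphism.

*Fullness.* The Busby map sends $1\otimes e_{11}$ to the image of $1\otimes1\otimes e_{11}\in M(B_j\otimes\mathcal K\otimes\mathcal K)$. This projection is equivalent to $1$, because $1\otimes e_{11}$ has infinite rank on $\ell^2\otimes\ell^2$. So one element of $A_j\otimes\mathcal K$ has full image. By simplicity, every nonzero element does.

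*Corona factorization.* This is well known, but we include a proof. Let $S=B\otimes\mathcal K$ with $B$ unital AF, and put $e_k=1\otimes e_{kk}$. Let $p\in M(S)$ be a norm-full projection, so that $1\precsim p^{\oplus n}$ for some $n$. Choose an increasing approximate unit of projections $(p_k)$ for the AF algebra $pSp$.

For any projection $f$ in a matrix algebra over $S$, we have $f^{\oplus n}\precsim1\precsim p^{\oplus n}$. Hence $f^{\oplus n}\precsim p_l^{\oplus n}$ for large $l$. Since $K_0(S)$ is unperforated, $[f]\le[p_l]$. Apply this to $f=p_k\oplus e_1$ and pass to a subsequence, so that $[e_1]\le[p_{k+1}-p_k]$ for all $k$.

As $S$ is AF, there are $w_k\in S$ with $w_k^*w_k=e_k$ and $w_kw_k^*\le p_{k+1}-p_k$. The series $\sum w_k$ converges strictly to an isometry with range under $p$. So the countably generated Hilbert module $pS$ contains $S\cong\ell^2(S)$ as an orthogonal summand. Kasparov's stabilization theorem [1, §13.6] gives $pS\cong S$, that is, $p\sim1$. ∎
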